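\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=15.6cm,textheight=22.1cm,centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}

\title[Rational singularities and L-spaces in polynomial time]
{Recognizing rational singularities and graph-manifold L-spaces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laufer's algorithm of 1972 decides whether a normal surface singularity is rational, and several later algorithms decide the more general question of whether a graph manifold is an L-space. We show that both problems can be solved in polynomial time. For singularities, this follows from a sharp bound: if the minimal resolution of a rational singularity has $n\ge 3$ exceptional curves, then every coefficient of its fundamental cycle is at most $n-2$, whatever the self-intersection numbers. The multiplicity, the embedding dimension, and each Heegaard Floer correction term of the link are then also computable in polynomial time. For arbitrary graph manifolds, with Seifert and gluing data written in binary, we compute L-space intervals by reducing each infinite extremization in S.~Rasmussen's formula to two explicit terms. Both arguments rest on a finite form of Uspensky's theorem on Beatty sequences.
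\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} if $\dim\widehat{HF}(Y;\Z/2)=|H_1(Y;\Z)|$. By a theorem of N\'emethi \cite{NemLO}, the link of a normal complex surface singularity is an L-space exactly when the singularity is rational. Rationality forces a good resolution to consist of a tree of rational curves, and for such resolutions Artin \cite{Artin} showed it to be equivalent to the following numerical condition.

\begin{definition}\label{def:rational}
Let $\Gamma$ be a tree with integer weights $-b_w$. A \emph{cycle} is an integral combination of symbols $E_w$, one for each vertex. Set $E_w^2=-b_w$, and for $u\ne w$ set $E_u\cdot E_w=1$ or $0$ according to whether $u$ and $w$ are adjacent. Define $K\cdot E_w=b_w-2$ and $\chi(A)=-\frac12(A^2+K\cdot A)$.

We call $\Gamma$ \emph{rational} if it is negative definite and $\chi(A)\ge1$ for every cycle $A>0$. We call it \emph{minimal} if every $b_w\ge2$. The \emph{fundamental cycle} $Z=\sum Z_wE_w$ of a negative definite tree is the least cycle $Z>0$ with $Z\cdot E_w\le0$ for all $w$.
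\end{definition}

\noindent\textbf{Prior Results.}
Artin proved that a negative definite tree is rational if and only if $\chi(Z)=1$. Laufer \cite{Laufer} turned this into an algorithm, which builds $Z$ one vertex at a time. Its running time is therefore governed by the coefficients of $Z$. The possible fundamental cycles have been studied by L\^e and Tosun \cite{LeTosun} and by Stevens \cite{Stevens}.

For general graph manifolds, Hanselman \cite{Hanselman} gave an algorithm computing $\widehat{HF}$. Boyer and Clay \cite{BoyerClay} extended the foliation criterion of Jankins, Neumann, and Naimi \cite{JN,Naimi} from Seifert fibered spaces to graph manifolds, and by \cite{HRRW,lgraph} their criterion also detects L-spaces. S.~Rasmussen \cite{lgraph} found a recursive formula for the interval of L-space fillings of a graph manifold with torus boundary.

\smallskip
\noindent\textbf{Motivation.}
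These results leave open whether either recognition problem has a polynomial-time solution, and we know of no earlier polynomial bound for either. The general estimate for $Z$ from Cramer's rule is exponential in the size of $\Gamma$. So is the dimension of $\widehat{HF}$. The foliation criterion asks for the existence of a slope on every JSJ torus. Finally, the recursive formula extremizes over all positive integers $k$ at each vertex, and the first optimal $k$ can be exponentially large in the length of the input.

\smallskip
\noindent\textbf{Methods.}
Uspensky \cite{Uspensky} showed that three or more Beatty sequences never partition the positive integers. Lemma~\ref{lem:three} is a finite version of this fact for arbitrary superadditive functions. In a rational graph, it shows that a large coefficient at a node forces one branch to respond linearly over a long range. Such a branch supports many mutually orthogonal cycles, so it has many vertices. In a graph manifold, the same lemma shows that the optimal $k$ depends on only two of the inputs, and can be found by the Euclidean algorithm.

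\smallskip
\noindent\textbf{Results.}
We solve both problems in polynomial time. Theorems~\ref{thm:bound} and \ref{thm:laufer} treat singularities, and Theorem~\ref{thm:graph} treats all graph manifolds. We make no claim about manifolds with hyperbolic pieces.

\subsection{Rational singularities}
The \emph{branches} at a vertex $v$ are the components of $\Gamma\setminus\{v\}$.

\begin{theorem}\label{thm:bound}
Let $\Gamma$ be a minimal rational tree with $n$ vertices and fundamental cycle $Z$.
\begin{itemize}
\item[$(i)$] At any vertex $v$, at most two branches have fewer than $Z_v-2$ vertices.
\item[$(ii)$] Every coefficient of $Z$ is at most $\max\{1,n-2\}$.
\item[$(iii)$] For every even $n\ge8$, some such tree attains the bound in $(ii)$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.}
The first extremal example in $(iii)$ is $E_8$, with its coefficient $6$. Minimality cannot be dropped, because repeatedly blowing up the intersection point of the last two exceptional curves makes the coefficients grow like Fibonacci numbers. By Wunram's theorem \cite{Wunram}, the $Z_w$ are the ranks of the nonfree indecomposable special reflexive modules, so $(ii)$ bounds those ranks as well.

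\begin{theorem}\label{thm:laufer}
Let $\Gamma$ be a negative definite tree with $n$ vertices and weights written in binary.
\begin{itemize}
\item[$(i)$] The rationality of $\Gamma$ is decided by at most $n$ blow-downs and at most $n^2$ steps of Laufer's algorithm.
\item[$(ii)$] If $\Gamma$ is minimal and rational, then its fundamental cycle, and the multiplicity and embedding dimension of the singularity, are computable in polynomial time.
\item[$(iii)$] In the same case, the correction term of the link in any given $\mathrm{spin}^c$ structure is computable in polynomial time.
\end{itemize}
\end{theorem}

\subsection{Graph manifolds}
We present a graph manifold by a \emph{Seifert tree}, which has a list of rational filling slopes at each vertex and an integral gluing matrix on each edge (see Section~\ref{ss:trees}). Every graph-manifold rational homology sphere has such a presentation, and plumbing trees of any signature are a special case \cite{Neumann}.

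When $M$ has torus boundary, let $\cL(M)$ be its set of L-space filling slopes. Let $\cD(M)$ be the closure, in the circle of real slopes, of the set of rational slopes outside $\cL(M)$.

\begin{theorem}\label{thm:graph}
Given a Seifert tree of binary length $\ell$, the following can be done using $O(\ell^2)$ arithmetic operations on integers of $O(\ell)$ bits.
\begin{itemize}
\item[$(i)$] If the tree presents a closed manifold, decide whether it is an L-space.
\item[$(ii)$] If it presents a manifold $M$ with torus boundary, compute $\cD(M)$. This determines $\cL(M)$ whenever $M$ has more than one L-space filling.
\end{itemize}
\end{theorem}

Since the L-space conjecture holds for graph manifolds \cite{BoyerClay,HRRW,lgraph}, we obtain the following.

\begin{cor}
For an irreducible rational homology sphere given by a Seifert tree, one can decide in polynomial time whether it has a co-oriented taut foliation, and whether its fundamental group is nontrivial and left-orderable.
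\end{cor}

\subsection{Organization}
Section~\ref{s:conventions} fixes conventions and proves the finite Uspensky lemma. Section~\ref{s:cycles} proves Theorem~\ref{thm:bound}, and Section~\ref{s:laufer} deduces Theorem~\ref{thm:laufer}. Section~\ref{s:intervals} computes how L-space intervals pass through one Seifert piece, and Section~\ref{s:recognition} proves Theorem~\ref{thm:graph}. The last two sections do not depend on Sections~\ref{s:cycles} and \ref{s:laufer}.

\section{Conventions and a finite Uspensky lemma}\label{s:conventions}

\subsection{Cycles and roots}
Cycles are ordered coefficientwise. We have $\chi(E_w)=1$ and
\begin{equation}\label{eq:chi}
\chi(A+B)=\chi(A)+\chi(B)-A\cdot B .
\end{equation}
A cycle $X$ is \emph{anti-nef at $w$} if $X\cdot E_w\le0$, and \emph{anti-nef} if this holds at every vertex. A \emph{Laufer step at $w$} replaces a cycle $A$ with $A\cdot E_w>0$ by $A+E_w$. By (\ref{eq:chi}), it does not increase $\chi$. A \emph{root} is a cycle $A>0$ with $\chi(A)=1$.

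Suppose all coefficients of a cycle $W$ are positive, and let $X=\sum t_wW_wE_w$ with $t_w\in\R$. Expanding both sides gives
\begin{equation}\label{eq:energy}
-X^2=\sum_{\text{edges }uw}W_uW_w(t_u-t_w)^2+\sum_w(-W\cdot E_w)\,W_w\,t_w^2 .
\end{equation}
In particular, $\Gamma$ is negative definite if such a $W$ is anti-nef and $W^2\neq0$.

The next lemma is standard; see \cite{Artin,Laufer}.

\begin{lemma}\label{lem:standard}
Let $\Gamma$ be a negative definite tree.
\begin{itemize}
\item[$(a)$] If $A\le X$ and $X\cdot E_w\le0<A\cdot E_w$, then $A+E_w\le X$. Hence any maximal sequence of Laufer steps starting from a cycle $0<A\le Z$ ends at $Z$.
\item[$(b)$] If $\Gamma$ is rational and $A,B$ are roots, then $A\cdot B\le1$, with equality exactly when $A+B$ is a root. Hence Laufer steps take roots to roots.
\item[$(c)$] If $\Gamma$ is rational, then every root is at most $Z$.
\end{itemize}
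\end{lemma}

\begin{proof}
For $(a)$, equality of the coefficients of $A$ and $X$ at $w$ would give $(X-A)\cdot E_w\ge0$. Part $(b)$ follows from (\ref{eq:chi}).

For $(c)$, definiteness leaves only finitely many roots, so Laufer steps carry any root to an anti-nef root $Z+C$ with $C\ge0$. If $C>0$, then $\chi(Z+C)=\chi(Z)+\chi(C)-Z\cdot C\ge2$. Thus $C=0$.
\end{proof}

\subsection{Seifert trees}\label{ss:trees}
Let $P$ be the product of a circle with a holed sphere. The product structure identifies the rational slopes on each boundary torus with $\Q\cup\{\infty\}$, where $\infty$ is the fiber. Filling all boundary tori along finite slopes $y_i$ gives the Seifert fibered space with unnormalized invariants $y_i$. It has $b_1>0$ exactly when $\sum y_i=0$. Filling one boundary torus along $\infty$ gives a connected sum of solid tori, each with the fiber as meridian.

A \emph{Seifert tree} assigns such a product to each vertex of a tree. Each edge glues two boundary tori by an integral matrix of determinant $-1$. Every other boundary torus is filled along a listed slope, except possibly for one which is left free.

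To measure sizes, put $\|p/q\|=|p|+|q|$ for a slope in lowest terms, and let $\|A\|$ be the sum of the absolute values of the entries of a matrix. Then $\|A^{-1}\|=\|A\|$ for gluing matrices, and
\begin{equation}\label{eq:sizes}
\|x+y\|\le\|x\|\,\|y\|,\qquad \|Ax\|\le\|A\|\,\|x\|,\qquad\|AB\|\le\|A\|\,\|B\| .
\end{equation}

\subsection{Superadditive functions}
A function $g$ is \emph{superadditive} if $g(k+l)\ge g(k)+g(l)$ whenever all three terms are defined.

\begin{lemma}\label{lem:three}
Let $L\ge1$, and let $g_1,\dots,g_s\colon\{0,\dots,L\}\to\Z_{\ge0}$ be superadditive functions with
\[
\sum_{i=1}^s g_i(k)=k-1\qquad\text{for }1\le k\le L .
\]
Then at most two of the numbers $g_i(L-1)$ are nonzero.
\end{lemma}

\begin{proof}
Each $g_i$ is nondecreasing and vanishes at $0$ and $1$. Say that $g_i$ \emph{jumps} at $k$ if $g_i(k)>g_i(k-1)$. Exactly one function jumps at each $k\in\{2,\dots,L\}$. Moreover, for $k,l\ge1$ with $k+l\le L$,
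\begin{equation}\label{eq:carry}
\sum_i\bigl(g_i(k+l)-g_i(k)-g_i(l)\bigr)=1,
\end{equation}
and every summand is nonnegative.

Suppose three of the functions jump by time $L-1$. Their first jumps are distinct, so two of them, say $g$ and $g'$, first jump at times $a$ and $c$ with $3\le a<c\le L-1$. Since
\[
g(c+1)\ge g(c+1-a)+g(a)>g(c+1-a),
\]
the function $g$ jumps at some $t$ with $c+2-a\le t\le c+1$. As $a\ge3$, this gives $|t-c|\le a-2$.

Put $m=\max\{t,c\}\le L$ and $k=m-(a-1)\ge1$. Both $t$ and $c$ lie in $\{k+1,\dots,m\}$, so $g(m)>g(k)$ and $g'(m)>g'(k)$. But $g(a-1)=g'(a-1)=0$. Thus for $l=a-1$ two summands in (\ref{eq:carry}) are positive, a contradiction.
\end{proof}

\section{Fundamental cycles of rational graphs}\label{s:cycles}

\subsection{Cycles with one prescribed coefficient}
Fix a vertex $v$ of a negative definite tree $\Gamma$. Following N\'emethi \cite{NemOS}, for $k\ge0$ let $x(k)$ be the least cycle $x\ge0$ which has coefficient $k$ at $v$ and is anti-nef at all other vertices. Such cycles exist because $\Gamma\setminus\{v\}$ is negative definite. There is a least one because the conditions are preserved by coefficientwise minima.

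Minimality gives
\begin{equation}\label{eq:sub}
x(k)\le x(k+1)-E_v,\qquad x(k+l)\le x(k)+x(l).
\end{equation}
By Lemma~\ref{lem:standard}$(a)$, Laufer steps at vertices other than $v$ lead from $x(k)+E_v$ to $x(k+1)$. The restriction of $x(k)$ to a branch depends neither on $b_v$ nor on the other branches.

For a branch $B$, let $f_B(k)$ be the coefficient of $x(k)$ at the vertex of $B$ adjacent to $v$, and set
\[
g_B(k):=kf_B(1)-f_B(k).
\]
By (\ref{eq:sub}), $g_B$ is superadditive. It vanishes at $0$ and $1$, so it is nonnegative and nondecreasing.

\begin{prop}\label{prop:plateau}
If $\Gamma$ is rational, then $\sum_B g_B(k)=k-1$ for $1\le k\le Z_v-1$.
\end{prop}

\begin{proof}
The cycle $x(1)$ is reached from $E_v$ by Laufer steps, so it is a root. Suppose $x(k)$ is a root and $1\le k<Z_v$. Then $x(k)\not\ge Z$, so $x(k)$ is not anti-nef, and Lemma~\ref{lem:standard}$(b)$ gives $x(k)\cdot E_v=1$. It follows that $x(k)+E_v$ is a root, and hence so is $x(k+1)$.

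By induction, $x(k)\cdot E_v=1$ for $1\le k<Z_v$. Equivalently, $\sum_Bf_B(k)=b_vk+1$ in this range. Therefore
\[
\sum_Bg_B(k)=k(b_v+1)-(b_vk+1)=k-1.\qedhere
\]
\end{proof}

\subsection{Branches with linear response}
A chain of $N$ vertices of weight $-2$, attached to $v$ at one end, has $g_B(N)=0$. The next result shows that no smaller branch has this property.

\begin{prop}\label{prop:linear}
Let $\Gamma$ be minimal and rational, and let $B$ be a branch at $v$. If $g_B(N)=0$, then $B$ has at least $N$ vertices.
\end{prop}

\begin{proof}
Form a new tree $\Gamma'$ on $B\cup\{v\}$. Keep the weights on $B$, and give $v$ the weight $-f_B(1)$. Let $y(k)$ be the restriction of $x(k)$ to $\Gamma'$. All coefficients of $y(1)$ are positive, since a cycle cannot be anti-nef at a vertex outside its support and adjacent to it. In particular, $f_B(1)\ge1$.

Unless stated otherwise, we compute products, $K$, and $\chi$ in $\Gamma'$. Since $y(k)\cdot E_v=-g_B(k)$,
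\begin{equation}\label{eq:flat}
y(k)\text{ is anti-nef and }y(k)\cdot E_v=0\qquad\text{for }0\le k\le\max\{1,N\}.
\end{equation}

\emph{Step 1: $\Gamma'$ is rational, with fundamental cycle $y(1)$.}
We reach $y(1)$ from $E_v$ by Laufer steps at vertices $w\in B$. The products $A\cdot E_w$ in these steps do not involve the weight of $v$, so they can be computed in $\Gamma$. There they all equal $1$, by Lemma~\ref{lem:standard}$(b)$. Thus $\chi(y(1))=1$ in $\Gamma'$.

Minimality of $\Gamma$ gives $K\cdot y(1)\ge f_B(1)-2\ge-1$, and so
\[
y(1)^2=-2-K\cdot y(1)<0 .
\]
By (\ref{eq:energy}) and (\ref{eq:flat}), $\Gamma'$ is negative definite. The cycle $y(1)$ is anti-nef and is reached from $E_v$ by Laufer steps, so it is the fundamental cycle. Artin's criterion now shows that $\Gamma'$ is rational. By Lemma~\ref{lem:standard}$(c)$, every root of $\Gamma'$ has coefficient at most $1$ at $v$.

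\emph{Step 2: the differences are orthogonal.}
For $1\le k\le N+1$, put $R_k=y(k)-y(k-1)$. By (\ref{eq:sub}), $R_k>0$, and its coefficient at $v$ is $1$. Laufer steps do not increase $\chi$, so (\ref{eq:flat}) gives
\[
\chi(y(k))\le\chi\bigl(y(k-1)+E_v\bigr)=\chi(y(k-1))+1 .
\]
On the other hand,
\[
\chi(y(k))=\chi(y(k-1))+\chi(R_k)-R_k\cdot y(k-1),
\]
where $\chi(R_k)\ge1$ by rationality and $R_k\cdot y(k-1)\le0$ by (\ref{eq:flat}). Hence $R_k$ is a root, and
\begin{equation}\label{eq:sumzero}
\sum_{j<k}R_j\cdot R_k=y(k-1)\cdot R_k=0 .
\end{equation}

For $j<k$, the cycle $R_j+R_k$ has coefficient $2$ at $v$, so it is not a root. Lemma~\ref{lem:standard}$(b)$ then gives $R_j\cdot R_k\le0$, and (\ref{eq:sumzero}) forces equality. Thus $R_1,\dots,R_{N+1}$ are nonzero, pairwise orthogonal vectors in a definite lattice of rank $|B|+1$. Hence $N\le|B|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
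\leavevmode

\emph{Proof of $(i)$.}
We may assume $Z_v\ge2$. By Proposition~\ref{prop:plateau}, Lemma~\ref{lem:three} applies to the functions $g_B$ with $L=Z_v-1$. Thus $g_B(Z_v-2)=0$ for all but at most two branches, and Proposition~\ref{prop:linear} applies to these. \qed

\smallskip
\emph{Proof of $(ii)$.}
Let $\rho$ be the largest coefficient of $Z$, and assume $\rho\ge2$. Perform Laufer steps starting from a single vertex, and let $v$ be the first vertex whose coefficient reaches $\rho$. Just before that step, its coefficient is $\rho-1$ and no coefficient is larger. The coefficients of its neighbors sum to more than $b_v(\rho-1)\ge2(\rho-1)$, so $v$ has at least three branches. In particular $n\ge4$, which settles the case $\rho=2$.

Suppose $\rho\ge3$. Then $\sum_Bg_B(2)=1$, so by Proposition~\ref{prop:linear} at most one branch at $v$ has fewer than two vertices. By $(i)$, the largest branch has at least $\rho-2$ vertices. Counting $v$ and its three largest branches gives
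\[
n\ge1+(\rho-2)+2+1=\rho+2 ,
\]
as required. \qed

\smallskip
\emph{Proof of $(iii)$.}
For $c\ge2$, take the star-shaped tree whose center $v$ has $b_v=2$ and whose three legs, read outward, have weights $b_w$ equal to
\[
(2),\qquad(2,c),\qquad(\underbrace{2,\dots,2}_{2c}).
\]
It has $n=2c+4$ vertices. Let $W$ have coefficient $2c+2$ at $v$, and coefficients
\[
(c+1),\qquad(c+2,\,2),\qquad(2c+1,\,2c,\dots,2)
\]
on the legs. The product $W\cdot E_w$ is $2-c$ at the end of the second leg, $-1$ at the end of the third, and $0$ elsewhere. Thus the tree is negative definite and $Z\le W$. Also $W^2=2-2c$ and $K\cdot W=2c-4$, so $\chi(W)=1$. It remains to show that $Z=W$.

On a leg with weights $b_1,\dots,b_m$, downward induction gives
\begin{equation}\label{eq:leg}
Z_j\ge Z_{j-1}/[b_j,\dots,b_m],
\end{equation}
where $Z_0=Z_v$ and the brackets denote the negative continued fraction. Writing $k=Z_v$, we obtain
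\[
0\ge Z\cdot E_v\ge k-\fl{\frac k2}-\fl{\frac k2-\frac{k}{4c-2}}-\fl{\frac{k}{2c+1}} .
\]
The middle floor is $k/2-1$ for even $k\le2c$, is $(k-1)/2$ for odd $k\le2c-1$, and is $(k-3)/2$ for $k=2c+1$. So the right-hand side equals $1$ for $1\le k\le2c+1$, and we must have $Z_v=2c+2$. Rounding up successively in (\ref{eq:leg}) now gives $Z\ge W$. \qed

\section{Laufer's algorithm and correction terms}\label{s:laufer}

We now prove Theorem~\ref{thm:laufer}. Write $E=\sum_wE_w$. Since $\Gamma$ is a tree, $\chi(E)=1$.

\smallskip
\emph{Proof of $(i)$ and $(ii)$.}
Blow down vertices of weight $-1$ and valence at most two until none remain. This does not change the singularity. If the graph becomes empty, the point is smooth and we are done. If a vertex $w$ of weight $-1$ remains, then $E\cdot E_w\ge2$, so $\chi(E+E_w)\le0$ and $\Gamma$ is not rational.

Otherwise the tree is minimal. Perform Laufer steps starting from $E$. All cycles produced are at most $Z$. If a coefficient ever exceeds $\max\{1,n-2\}$, then $\Gamma$ is not rational, by Theorem~\ref{thm:bound}. If none does, we reach $Z$ and test whether $\chi(Z)=1$. In either case we stop within $n^2$ steps.

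For a minimal rational tree, the multiplicity is $-Z^2$ and the embedding dimension is $1-Z^2$ \cite{Artin}. \qed

\smallskip
\emph{Proof of $(iii)$.}
Let $E_w^*$ be the cycle with rational coefficients defined by $E_w^*\cdot E_u=-\delta_{uw}$. Its coefficients are nonnegative. A $\mathrm{spin}^c$ structure $\mathfrak s_h$ on the link $Y$ is specified by a characteristic element $K+2X$, where $X$ lies in the integral span of the $E_w^*$ and $h$ is the class of $X$ modulo cycles. Each class $h$ has a least anti-nef element $s_h$, and N\'emethi \cite{NemOS} showed that for a rational graph
\[
d(Y,\mathfrak s_h)=\tfrac14\bigl((K+2s_h)^2+n\bigr).
\]
Let $r_h$ be the representative of $h$ with coefficients in $[0,1)$. Then $r_h\le s_h$, and the argument of Lemma~\ref{lem:standard}$(a)$ shows that Laufer steps lead from $r_h$ to $s_h$. It therefore suffices to bound the coefficients of $s_h$ by a polynomial in $n$.

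Apply (\ref{eq:energy}) with $W=Z$. Any vertex $v$ is joined by a path of at most $n-1$ edges to a vertex $w$ with $Z\cdot E_w<0$. The Cauchy--Schwarz inequality along this path gives $t_v^2\le n(-X^2)$. Hence, by Theorem~\ref{thm:bound},
\[
X_v^2\le nZ_v^2(-X^2)\le n^3(-X^2)
\]
for every real cycle $X$. For $X=E_v^*$ we have $X_v=-X^2$, so $-(E_v^*)^2\le n^3$. Applying the same inequality again shows that every coefficient of every $E_w^*$ is at most $n^3$.

Write $s_h=\sum a_wE_w^*$ with $a_w\ge0$. Then $a_w<b_w$, since otherwise $s_h-E_w$ would be anti-nef. Using $b_wE_w^*=E_w+\sum_{u\sim w}E_u^*$, we find
\[
s_h\le\sum_wb_wE_w^*=E+\sum_u\operatorname{val}(u)\,E_u^* .
\]
Each coefficient of $s_h$ is thus at most $2n^4$, and $2n^5$ Laufer steps suffice. \qed

\section{L-space intervals and gluing}\label{s:intervals}

\subsection{The interval formula}
We use three published results. The first two describe the shape of $\cL(M)$ and its behavior under gluing.

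\begin{theorem}[J.~Rasmussen, S.~Rasmussen \cite{lslope}]\label{thm:shape}
For $M$ with torus boundary, $\cL(M)$ is empty, a single slope, the set of rational slopes in a closed arc with distinct rational endpoints, or the set of all rational slopes except the rational longitude.
\end{theorem}

Thus $\cD(M)$ is the whole circle, a closed arc with distinct rational endpoints, or the rational longitude alone.

\begin{theorem}[Hanselman, J.~Rasmussen, S.~Rasmussen, Watson \cite{HRRW}; S.~Rasmussen \cite{lgraph}]\label{thm:gluing}
Let $M_1,M_2$ be graph manifolds with incompressible torus boundary. Their union is an L-space if and only if the gluing map carries $\cD(M_1)$ to a set disjoint from $\cD(M_2)$.
\end{theorem}

To state the third, we introduce some notation. A \emph{marked number} is a rational number $x$ or a symbol $x^-$. We regard $x^-$ as $x$ minus a positive infinitesimal, so that $\fl{kx^-}=\ce{kx}-1$ for $k\ge1$. Unmarked integers are called \emph{trivial}. For a list $\bx=(x_1,\dots,x_s)$ of marked numbers with at least two nontrivial entries, define
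\begin{equation}\label{eq:F}
F(\bx):=\sup_{k\in\Z_{>0}}\;-\frac1k\Bigl(1+\sum_i\fl{kx_i}\Bigr).
\end{equation}

\noindent\textbf{Setup.}
For the rest of this section, $M$ is obtained from a product $P$ as follows. One boundary torus is left free, some are filled along finite slopes $y_i$, and the rest are glued to graph manifolds $M_j$ with incompressible torus boundary. We assume that
\begin{equation}\label{eq:two}
\#\{M_j\}+\#\{i: y_i\notin\Z\}\ge2,
\end{equation}
which makes $\partial M$ incompressible.

We express each $\cD(M_j)$ in the slopes of $P$. If it is not the whole circle, it runs in the increasing direction from an endpoint $l_j$ to an endpoint $u_j$, possibly passing through $\infty$. We then set
\begin{equation}\label{eq:ab}
\beta:=F\bigl((y_i)_i,\,(l_j^-)_j\bigr),\qquad
\alpha:=-F\bigl((-y_i)_i,\,((-u_j)^-)_j\bigr),
\end{equation}
with the conventions that $\beta=-\infty$ if some $l_j=\infty$, and $\alpha=+\infty$ if some $u_j=\infty$.

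\begin{theorem}[{S.~Rasmussen \cite[Theorem 1.6]{lgraph}; see also \cite[Section 4.3]{satellites}}]\label{thm:formula}
If no $\cD(M_j)$ contains $\infty$, then $\cD(M)=[\alpha,\beta]\subset\R$.
\end{theorem}

The cited statement assumes $\cL(M)\neq\emptyset$. This holds here because $M(\infty)$ is a connected sum of lens spaces and the L-spaces $M_j(\infty)$.

\subsection{Two terms suffice}
Write each entry of $\bx$ as $x_i=n_i+r_i$, where $n_i=\fl{x_i}$ and $r_i$ is a marked number with $0\le r_i<1$. The value $r_i=1^-$ is allowed. Order the entries so that $r_1\ge r_2\ge\cdots$. Then $r_2>0$. Let $q_i$ be the denominator of $x_i$, and define three integers.
\begin{itemize}
\item $N$ is the largest $k\geq1$ with $\fl{kr_2}=0$.
\item $k_1$ is the denominator of the least fraction which exceeds $r_1$ and has denominator at most $N$.
\item $k_2$ is the least $k\ge1$ with $\fl{kr_1}+\fl{kr_2}\le k-2$. Equivalently, it is the least denominator of a fraction strictly between $r_1$ and $1-r_2$, with $r_1<1-r_2$. If there is no such $k$, put $k_2=1$.
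\end{itemize}

The reduction to two nonzero terms in the next proof is the arithmetic pattern familiar from the Jankins--Neumann--Naimi criterion \cite{JN,Naimi}; compare \cite[Section 5]{lslope}.

\begin{prop}\label{prop:two}
The supremum in {\rm(\ref{eq:F})} is attained at $k_1$ or $k_2$, and $k_1,k_2\le q_1+q_2$. Both integers can be found from $r_1,r_2$ with $O(\log(q_1+q_2))$ arithmetic operations. Moreover,
\begin{equation}\label{eq:height}
\|F(\bx)\|\le(2s+4)\prod_{i=1}^s\|x_i\| .
\end{equation}
\end{prop}

\begin{proof}
\emph{Attainment.}
We have $F(\bx)=-1-\sum n_i+\sup_k\varphi(k)$, where
\[
\varphi(k):=\frac1k\Bigl(k-1-\sum_{i=1}^s\fl{kr_i}\Bigr)<1 .
\]
For $k\le N$ this is $1-(\fl{kr_1}+1)/k$. Thus $\varphi(k_1)=\max_{k\le N}\varphi(k)\ge\varphi(1)=0$.

Put $r_0=\max\{\varphi(k_1),\varphi(k_2)\}\in[0,1)$. For $0\le i\le s$ let $g_i(k)=\fl{kr_i}$, with $g_i(0)=0$, and set
\[
T(k):=\sum_{i=0}^sg_i(k)-k .
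\]
All these functions are superadditive. Also $\varphi(k)>r_0$ if and only if $T(k)\le-2$. Suppose this happens, and let $m$ be the least such $k$. Since $T(1)=-1$, we have $m\ge2$. For $1\le k<m$,
\[
-2\ge T(m)\ge T(k)+T(m-k)\ge-2 .
\]
Equality holds throughout. Hence $T(m)=-2$, and for $1\le k<m$,
\[
\sum_{i=0}^sg_i(k)=k-1,\qquad g_i(m)=g_i(k)+g_i(m-k)\quad\text{for every }i .
\]

We claim that at most two of the $g_i(m)$ are nonzero. For $m\le3$, their sum is $m-2\le1$. For $m\ge4$, Lemma~\ref{lem:three} with $L=m-1$ shows that at most two of the $g_i(m-2)$ are nonzero, and $g_i(m)=g_i(2)+g_i(m-2)\le2g_i(m-2)$. This proves the claim.

If $g_2(m)=0$, then $m\le N$, so $\varphi(m)\le\varphi(k_1)\le r_0$, a contradiction. Otherwise $g_1(m)\ge g_2(m)>0$, and all other $g_i(m)$ vanish, including $g_0(m)$. Then $g_1(m)+g_2(m)=m-2$, so $k_2\le m$ and $g_1(k_2)+g_2(k_2)\le k_2-2$. The other functions vanish at $k_2$ by monotonicity. Thus $T(k_2)\le-2$, which says that $\varphi(k_2)>r_0$. This is again a contradiction.

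\emph{Computation.}
We have $k_1\le N\le q_2$. Suppose some fraction lies above $r_1$ and below $1-r_2$. If the underlying rational numbers are distinct, their mediant is such a fraction. If they are equal, the fraction is their common value. In both cases $k_2\le q_1+q_2$.

To find $k_1$ and $k_2$, descend the Stern--Brocot tree toward $r_1$ \cite[Sections 4.5 and 6.7]{GKP}. That is, start from $0/1$ and $1/1$, and maintain Farey neighbors $a/b\le r_1<c/d$ by repeatedly replacing one of them with the mediant. The upper endpoints $c/d$ are the successive best approximations to $r_1$ from above. So $k_1$ is the last $d\le N$, and $k_2$ is the first $d$ with $c/d<1-r_2$, if there is one. We may stop once the denominators exceed $q_1+q_2$. Each run of replacements on the same side is handled with a bounded number of integer divisions. From run to run the denominators grow at least like Fibonacci numbers, which gives the stated count.

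\emph{Size.}
The denominator of $F(\bx)$ is at most $q_1+q_2$, and $|F(\bx)|\le1+\sum_i(|x_i|+1)$. Therefore
\[
\|F(\bx)\|\le(q_1+q_2)\Bigl(2+\sum_i(|x_i|+1)\Bigr).
\]
Each of the numbers $q_j$ and $q_j(|x_i|+1)$ is at most $\prod_l\|x_l\|$, whether or not $i=j$. This proves (\ref{eq:height}).
\end{proof}

\noindent\textbf{Example.}
For $\bx=\bigl(\frac12,\frac{c-1}{2c-1}\bigr)$ with $c\ge2$, we have $k_1=1$ and $k_2=2c+1$. Here $\varphi(k)=0$ for all $k\le2c$, while $\varphi(2c+1)=\frac1{2c+1}$. A direct search through $k$ thus takes time exponential in the binary length of $c$.

\subsection{Arcs containing the fiber slope}
It remains to treat the cases excluded from Theorem~\ref{thm:formula}. Such cases are also analyzed in \cite{BoyerClay,lgraph}. We derive the form we need from the results above.

\begin{prop}\label{prop:vertical}
Suppose that $\nu\ge1$ of the sets $\cD(M_j)$ contain $\infty$.
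\begin{itemize}
\item[$(i)$] If $\nu=1$ and no $\cD(M_j)$ is the whole circle, then $\cD(M)$ is the complement of $\{y\in\R:\beta<y<\alpha\}$.
\item[$(ii)$] Otherwise, $\cD(M)$ is the whole circle.
\end{itemize}
In particular, $\infty\in\cD(M)$.
\end{prop}

\begin{proof}
Number the $M_j$ so that $\infty\in\cD(M_1)$, and so that $\cD(M_1)$ is the whole circle if any $\cD(M_j)$ is. For $y\in\Q\setminus\Z$, write $M(y)=M_1\cup M'_y$. The new slope $y$ takes the place of $M_1$ in the count (\ref{eq:two}). Hence $M'_y$ also satisfies our Setup, and Theorem~\ref{thm:gluing} applies to this union.

\emph{Proof of $(i)$.}
Let $\bz$ and $\bz'$ be the two lists in (\ref{eq:ab}), with the entries coming from $M_1$ removed. By Theorem~\ref{thm:formula},
\[
\cD(M'_y)=[-F(-y,\bz'),\,F(y,\bz)].
\]
The complement of $\cD(M_1)$ is the real interval $(u_1,l_1)$, where infinite endpoints are read as $u_1=-\infty$ and $l_1=+\infty$. So $M(y)$ is an L-space exactly when
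\begin{equation}\label{eq:conds}
F(y,\bz)<l_1\quad\text{and}\quad F(-y,\bz')<-u_1 .
\end{equation}
The supremum defining $F(y,\bz)$ is attained, by Proposition~\ref{prop:two}. For finite $l_1$ we therefore have
\[
l_1\le F(y,\bz)
\iff \fl{kl_1^-}+\fl{ky}+\sum_i\fl{kz_i}\le-2\text{ for some }k
\iff y<F(l_1^-,\bz)=\beta .
\]
The second condition in (\ref{eq:conds}) is treated in the same way, and a condition with an infinite endpoint is vacuous. Thus, for $y\in\Q\setminus\Z$, the filling $M(y)$ is an L-space if and only if $\beta\le y\le\alpha$.

If $\alpha$ or $\beta$ is finite, Theorem~\ref{thm:shape} now gives the result. If both are infinite, then $\cD(M_1)=\{\infty\}$, so $b_1(M_1(\infty))>0$. Since $M_1(\infty)$ is a connected summand of $M(\infty)$, we have $\infty\notin\cL(M)$, and the result again follows from Theorem~\ref{thm:shape}.

\emph{Proof of $(ii)$.}
If $\cD(M_1)$ is the whole circle, it meets the nonempty set $\cD(M'_y)$. If $\nu\ge2$, then both sets contain $\infty$, by induction on $\nu$. In either case no $y\in\Q\setminus\Z$ gives an L-space, so $\cD(M)$ is the whole circle.
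\end{proof}

\section{Recognition of graph-manifold L-spaces}\label{s:recognition}

\subsection{Removing compressible tori}
We first simplify the Seifert tree. Regard the free boundary torus, if there is one, as an edge to a formal vertex which is never removed. Apply the following moves to the other vertices for as long as possible.

\begin{itemize}
\item[$(a)$] Suppose a vertex has the filling slope $\infty$. If it has two such slopes, there is an $S^1\times S^2$ summand, so no L-space arises and we stop. Otherwise delete the vertex, and give each neighbor a new filling slope, the image of the fiber. The original manifold is a connected sum of lens spaces and the manifolds presented by the resulting trees.
\item[$(b)$] Suppose a vertex of valence one has finite slopes $y_i$, at most one of them nonintegral. Its piece is a solid torus with meridian $-\sum y_i$. Delete the vertex, and give its neighbor the image of this slope.
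\item[$(c)$] Suppose a vertex of valence two has only integral slopes, with sum $m$. Its piece is $T^2\times I$, and it identifies the slopes at its two ends by $y\mapsto-y-m$. Delete the vertex, and replace its edges by one edge carrying the composite matrix.
\end{itemize}

Each move deletes a vertex. By (\ref{eq:sizes}), no move increases the quantity
\[
2^{\#\text{vertices}}\prod_{\text{edges}}\|A\|\prod_{\text{slopes}}\|y\|,
\]
whose logarithm is initially $O(\ell)$. The simplification therefore takes $O(\ell^2)$ arithmetic operations, including reductions to lowest terms, and its output has length $O(\ell)$.

A connected sum is an L-space exactly when all its summands are, so we may treat the resulting trees separately. In each of them, all filling slopes are finite. At every non-isolated vertex, the valence and the number of nonintegral slopes add up to at least three. Hence all tori corresponding to edges are incompressible, and (\ref{eq:two}) holds for the manifold on either side of any edge.

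\subsection{Proof of Theorem~\ref{thm:graph}}
\leavevmode

\emph{The recursion.}
Let $M$ be the manifold on one side of an edge of a simplified tree. We compute $\cD(M)$ from the leaves inward. At each vertex, transport the arcs $\cD(M_j)$ by the gluing matrices, and then apply Theorem~\ref{thm:formula} or Proposition~\ref{prop:vertical}. This requires at most two evaluations of $F$, which we perform using Proposition~\ref{prop:two}.

Each evaluation uses just one endpoint from each $M_j$. By (\ref{eq:sizes}), (\ref{eq:height}), and induction, every endpoint $x$ that occurs satisfies
\[
\|x\|\le\prod_{\text{vertices }v}(2s_v+4)\prod_{\text{edges}}\|A\|\prod_{\text{slopes}}\|y\|,
\]
where $s_v$ counts the edges and slopes at $v$. Since $\sum_vs_v=O(\ell)$, all endpoints have $O(\ell)$ bits. Each vertex therefore costs $O(\ell)$ arithmetic operations, and the whole recursion costs $O(\ell^2)$.

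\smallskip
\emph{Proof of $(i)$.}
If a simplified tree has an edge, compute $\cD$ for the two sides of that edge and apply Theorem~\ref{thm:gluing}.

Otherwise the tree is a single vertex with finite slopes $y_i$. If at most two of these are nonintegral, the manifold has Heegaard genus at most one, and it is an L-space exactly when $\sum y_i\ne0$. If at least three are nonintegral, write the manifold as $M(y)$, where $y$ is one of them, and compute $\cD(M)=[\alpha,\beta]$. By Theorem~\ref{thm:shape}, $M(y)$ fails to be an L-space exactly when $\alpha<y<\beta$ or $\alpha=y=\beta$. \qed

\smallskip
\emph{Proof of $(ii)$.}
Simplification expresses $M$ as a connected sum of closed manifolds and one manifold $M'$ with torus boundary. Test the closed summands using $(i)$. If one of them is not an L-space, then $\cD(M)$ is the whole circle. Otherwise $\cD(M)=\cD(M')$.

If move $(a)$ or $(b)$ assigned a slope to the formal vertex, then $M'$ is a solid torus with that meridian, and $\cD(M')$ is this single slope. In the remaining case, the recursion computes $\cD(M')$. The last assertion of $(ii)$ follows from Theorem~\ref{thm:shape}. \qed

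\end{document}
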